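\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{R}}
\newcommand{\hM}{\hat M}
\newcommand{\hg}{\hat g}
\newcommand{\hf}{\hat f}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hnu}{\hat\nu}
\newcommand{\hnd}{\hat\nabla}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}

\title{A short proof of strong uniqueness for\\
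asymptotically conical tangent flows of Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yan and Zhang showed that a closed Ricci flow with a smooth asymptotically
conical tangent flow converges to it in a fixed gauge, at a polynomial rate.
We give a much shorter proof, which recovers their full range of rates. It
uses the DeTurck gauge modulo a finite-dimensional space in place of a
divergence-free slice, and an explicit potential in place of the entropy
minimizer. Both nonlinear constructions rest on one linear estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

Rescaling a Ricci flow about a singular point produces tangent flows. These
are only subsequential limits, and each is compared with the flow through its
own sequence of diffeomorphisms. Strong uniqueness removes both ambiguities.
It says that the rescaled flow, modified by the gradient of the heat-kernel
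potential, converges in coordinates that do not depend on time.

The usual tool is the \L ojasiewicz--Simon inequality \cite{Sim83}. Compact
Ricci shrinkers were treated by Sun--Wang \cite{SW15} and Chan--Ma--Zhang
\cite{CMZ24}. For noncompact models of mean curvature flow, uniqueness is due
to Colding--Minicozzi \cite{CM15} in the cylindrical case and to
Chodosh--Schulze \cite{CS21} in the asymptotically conical (AC) case. Ricci
flow adds a gauge problem, studied in \cite{CM21}. Strong uniqueness was proved
for round cylinders by Fang--Li \cite{FLb} and for generalized cylinders by Li
\cite{Li26}.

The AC case of Ricci flow was settled by Li--Yan--Zhang \cite{LYZ2}, and we
know of no other proof. They construct a global weighted divergence-free slice
in spaces of asymptotic expansions \cite{LYZ1}, prove that the entropy
minimizer exists, is unique and depends analytically on the metric, and
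estimate a projection onto the slice in weakened Gaussian weights. They then
show that the flow can be extended into their expansion spaces. We prove the
same theorem without any of these steps, and we use no result of
\cite{LYZ1,LYZ2}.

Let $(\hM^n,\hg,\hf)$, $n\ge3$, be a complete connected AC shrinker. For a
metric $g$ and a function $f$, put
\[
 \dd V_f=(4\pi)^{-n/2}e^{-f}\dd V_g,\quad
 \Phi(g,f)=\tfrac12g-\Ric_g-\nabla_g^2f,\quad
 \W(g,f)=\int(\Sc_g+|\nabla f|^2+f-n)\,\dd V_f .
\]
The pair is \emph{normalized} if $\dd V_f$ has mass one. We take $(\hg,\hf)$
normalized with $\Phi(\hg,\hf)=0$, and write $\hmu=\W(\hg,\hf)$ and
$\X=\hnd\hf$. The space $C^k_d$ consists of tensors whose $j$th derivatives
are $O(r^{d-j})$ for $j\le k$; see Section~\ref{sec:prelim}.

The rate in \cite{LYZ2} is expressed through an exponent $\vartheta$ for which
\begin{equation}\label{eq:adm}
 |\W(g,f)-\hmu|^{1-\vartheta}\le C\|\Phi(g,f)\|_{L^2(\dd V_f)}
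\end{equation}
holds for normalized pairs near $(\hg,\hf)$ in a space
$E_{14}\times C^{3,1/4}_1$. We call $\vartheta\in(0,\frac12)$
\emph{admissible} if \eqref{eq:adm} holds merely for those normalized pairs
with $g-\hg$ and $\dd(f-\hf)$ compactly supported and
$\|g-\hg\|_{C^{15}_{-2}}+\|f-\hf\|_{C^4_1}$ small. On compactly supported
tensors the $E_{14}$ norm is the $C^{14,1/4}_{-2}$ norm. Hence every exponent
allowed in \cite[Theorem~1.2]{LYZ2} is admissible. We do not reprove the
inequality on $E_{14}$. The following one replaces it.

\begin{Theorem}\label{thm:LS}
There is $\vartheta_*\in(0,\frac12]$, depending only on the shrinker, with the
following properties.
\begin{enumerate}
\item[(i)] For each $\theta\in(0,\vartheta_*)$ there are $k$ and $\eps_0>0$
such that every smooth normalized pair $(g,f)$ and smooth vector field $Z$ on
$\hM$ with
$\|g-\hg\|_{C^k_0}+\|f-\hf\|_{C^k_2}+\|Z-\X\|_{C^k_{-1}}<\eps_0$ satisfy
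\[
 |\W(g,f)-\hmu|^{1-\theta}\le
 \|\Phi(g,f)\|_{L^2(\dd V_f)}+\|\nabla^gf-Z\|_{L^2(\dd V_f)} .
\]
\item[(ii)] Every admissible exponent is at most $\vartheta_*$.
\end{enumerate}
\end{Theorem}

The metric in (i) need not be asymptotic to any cone, so an ordinary cutoff is
enough to apply the inequality to a flow.

Let $(M^n,g(t))_{-2\le t<0}$ be a closed connected Ricci flow with first
singular time $0$, and let $z$ be a time-zero point of its spacetime
completion \cite{FLa}. Write the conjugate heat kernel based at $z$ as
$(4\pi|t|)^{-n/2}e^{-f(t)}$. Let $\varphi_t$ be the flow of
$-\nabla^{g(t)}f(t)$ with $\varphi_{-1}=\mathrm{Id}$. The \emph{modified flow}
is
\[
 g_s=e^s\varphi_{t_s}^*g(t_s),\qquad f_s=\varphi_{t_s}^*f(t_s),\qquad
 t_s=-e^{-s},\quad s\ge0 .
\]
We write $[u]_m=\sum_{j\le m}|\hnd^ju|_{\hg}$.

\begin{Theorem}[Main result]\label{thm:main}
If $(\hM,\hg,\hf)$ generates a tangent flow at $z$, then there is a
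diffeomorphism $\psi$ from $\hM$ onto an open subset of $M$ such that
\[
 \psi^*(g_s,f_s)\to(\hg,\hf)\ \text{ in }C^\infty_{\mathrm{loc}}(\hM)
 \text{ as }s\to\infty,\qquad \psi^*\dd V_{f_s}=\dd V_{\hf}\ \text{ for all }s.
\]
Given $m\ge0$, $0<\gamma<\vartheta_*/(1-2\vartheta_*)$ and $0<c<2\gamma$,
there is $\bar s$ such that, whenever $s\ge j\ge\bar s$,
\begin{equation}\label{eq:rate}
 [\psi^*g_s-\hg]_m+[\psi^*f_s-\hf]_m\le e^{\hf/2}(1+s)^{-\gamma}
 \quad\text{on }\{\hf\le c\log j\}.
\end{equation}
In particular, \eqref{eq:rate} holds for all
$0<\gamma<\vartheta/(1-2\vartheta)$ if $\vartheta$ is admissible.
\end{Theorem}

When $\vartheta_*=\frac12$, every $\gamma>0$ is allowed.
Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{LYZ2}, with the constant
$C$ there equal to one.

Three observations shorten the analysis. First, a Lyapunov--Schmidt reduction
does not need an exact slice: a gauge condition modulo finitely many vector
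fields only adds finitely many parameters. We can therefore use the DeTurck
gauge \cite{DeT83}. The gauge equation and the soliton equation then both
linearize to drift Laplacians, which a finite-rank term makes coercive.
Second, on a shrinker the potential equals $\Sc+|\nabla f|^2$ up to a
constant. We solve for a metric and a vector field $Z$, not necessarily a
gradient, and \emph{define} the potential to be $\Sc+|Z|^2$ plus a constant.
Analyticity of the reduced entropy is then immediate. Third, an arbitrarily
small loss in the exponent is harmless. With this loss, derivatives,
polynomial weights and changes of Gaussian measure cost nothing, and the
comparison with the reduced family is a single energy estimate.

Several ingredients have earlier sources. Weighted Schauder estimates obtained
from the self-similar flow appear in \cite{CS21,LYZ1}. Bamler--Chen
\cite{BC23} use the DeTurck gauge for conical expanders. Interpolation with a
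small loss is used systematically in \cite{CM15}. The plan of
Section~\ref{sec:flow} follows \cite{CS21} and \cite[Section~6]{LYZ2}:
pseudolocality gives curvature decay on a growing region, the chart is
extended along $\nabla f$, and finite length prevents exit from a core. That
part is shorter here because Theorem~\ref{thm:LS} asks for less, and because
only a lower bound for the entropy of the flow is needed.

Section~\ref{sec:prelim} fixes notation and states the standard results that
we quote. Section~\ref{sec:gauge} constructs the gauge and the analytic
family. Theorems~\ref{thm:LS} and~\ref{thm:main} are proved in
Sections~\ref{sec:LS} and~\ref{sec:flow}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and weighted spaces}

Outside a compact set, $\hM$ is identified with the end of a cone
$g_C=\dd r^2+r^2g_\Sigma$ over a closed manifold, in such a way that
\[
 \X=\tfrac r2\partial_r,\qquad |\hnd^j(\hg-g_C)|\le C_jr^{-2-j}\quad(j\ge0);
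\]
see \cite[Section~2]{KW15} and \cite[Theorem~3.8]{CDS24}. Fix a smooth
function $\rho\ge1$ equal to $r$ outside a compact set, and let
$\Omega_R=\{\rho\le R\}$. We have $\hf=\Sc_{\hg}+|\X|^2+\hmu=\rho^2/4+O(1)$.
The time-$\sigma$ flow of $\X$ is denoted by $\Psi_\sigma$. On the end it
multiplies $r$ by $e^{\sigma/2}$.

Set $\|u\|_{C^k_d}=\sum_{j\le k}\sup\rho^{j-d}|\hnd^ju|$. The norm of
$C^{k,\alpha}_d$ also includes the corresponding scale-invariant H\"older
seminorm on balls of radius comparable to $\rho$. We fix $\alpha=\frac12$.

The symbols $\|\cdot\|$, $L^2$ and $H^m$ refer to $\hg$ and the probability
measure $\hnu=\dd V_{\hf}$, for which
$\hat\Delta_{\hf}=\hat\Delta-\hnd_{\X}$ is symmetric. Integration by parts
gives
$\int|\X|^2|u|^2\dd\hnu=\int(\hat\Delta\hf\,|u|^2+\X|u|^2)\,\dd\hnu$.
As $\hat\Delta\hf$ is bounded, it follows that
\begin{equation}\label{eq:hardy}
 \|\rho u\|\le C\|u\|_{H^1}.
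\end{equation}
With Rellich's theorem, this shows that $H^1\subset L^2$ is compact. For
functions we also have the Bakry--\'Emery inequality
$\|u-\int u\,\dd\hnu\|^2\le2\|\dd u\|^2$ \cite{BE85}.

\subsection{Variation formulas}

For a pair $(g,f)$ let $P=2\Delta f-|\nabla f|^2+\Sc+f-n$. Taking the trace of
$\Phi$, and using the contracted Bianchi identity, we get
\begin{equation}\label{eq:P}
 P=f-\Sc-|\nabla f|^2-2\tr\Phi,\qquad
 \dd P=-2\bigl(\operatorname{div}\Phi-\Phi(\nabla f,\cdot)\bigr).
\end{equation}
Moreover $\W=\int P\,\dd V_f$. A variation $(\dot g,\dot f)$ changes $\dd V_f$
at the relative rate $q=\frac12\tr_g\dot g-\dot f$, and Perelman's formula
\cite{Per02} reads
\begin{equation}\label{eq:var}
 \dot\W=\int\bigl(\langle\Phi,\dot g\rangle+(P-1)q\bigr)\,\dd V_f .
\end{equation}
On $\hM$ we use these formulas only for Gaussian densities and polynomially
bounded integrands, so there are no boundary terms.

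\subsection{Standard results}\label{sec:quoted}

Besides textbook elliptic and parabolic theory and Shi's local derivative
estimates \cite{Shi89}, we use the following results and the heat-kernel facts
listed in Section~\ref{sec:setup}.

\smallskip\noindent\emph{Schauder estimate in the space variables}
\cite{Bra69,Kne80}. Let $u$ be a classical solution of
$\partial_tu=a^{ij}\partial_{ij}u+b^i\partial_iu+b^0u+v$ on
$B_2\times[-2,0]$. Assume that $a^{ij}$ is uniformly elliptic and that the
coefficients are bounded in $C^{k,\alpha}(B_2)$, uniformly in $t$. Then
\begin{equation}\label{eq:schauder}
 \sup_{-1\le t\le0}\|u(t)\|_{C^{k+2,\alpha}(B_1)}\le
 C\sup_{-2\le t\le0}\bigl(\|v(t)\|_{C^{k,\alpha}(B_2)}+\|u(t)\|_{C^0(B_2)}\bigr).
\end{equation}
No H\"older continuity in time is required. The references treat one equation
with $k=0$. Differentiation and the usual absorption of lower-order terms give
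all $k$, and also systems with scalar $a^{ij}$.

\smallskip\noindent\emph{Pseudolocality} \cite[Section~10]{Per02}, \cite{Lu10}.
Given $v_0>0$, there is $\eps_1(n,v_0)>0$ with the following property. If a
closed Ricci flow has $|\Rm|\le r_0^{-2}$ on $B(x,r_0)$ at time $t_0$, and
this ball has volume at least $v_0r_0^n$, then
$|\Rm|(x,t)\le(\eps_1r_0)^{-2}$ for all times $t\in[t_0,t_0+(\eps_1r_0)^2]$ at
which the flow exists.

\smallskip\noindent\emph{Analytic functions} \cite{Loj65}. Let $e$ be real
analytic near $0\in\mathbb R^N$. Then $|e-e(0)|^{1-\theta}\le C|\nabla e|$
near $0$, for some $\theta\in(0,\frac12]$. If $0$ lies in the closure of
$\{e>0\}$, there is an analytic arc $\xi(t)$ with $\xi(0)=0$ and $e(\xi(t))>0$
for small $t>0$ (curve selection).

\section{The gauge and the analytic family}\label{sec:gauge}

\subsection{The linear estimate}

Let $L_0=\hat\Delta_{\hf}+2\Rm_{\hg}$ on symmetric two-tensors and
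$L_1=\hat\Delta_{\hf}+\frac12$ on vector fields. Since
$\hnd\X=\frac12-\Ric_{\hg}$, for $d=0,1$ we have
\begin{equation}\label{eq:lie}
 \Lie_{\X}u-(1-d)u=\hat\Delta u+\Rm_{\hg}*u-L_du .
\end{equation}
Let $\mathscr D^k_d=\{u\in C^{k+2,\alpha}_d:L_du\in C^{k,\alpha}_{d-2}\}$.
This is a Banach space under the graph norm.

\begin{Proposition}\label{prop:linear}
For $d=0,1$ there is a bounded operator $\Pi_d$ on $L^2$, whose range is a
finite-dimensional subspace of $C_c^\infty$, such that
\begin{equation}\label{eq:coercive}
 \langle(\Pi_d-L_d)u,u\rangle_{L^2}\ge\tfrac12\|u\|_{H^1}^2\qquad(u\in H^1),
\end{equation}
and $\Pi_d-L_d:\mathscr D^k_d\to C^{k,\alpha}_{d-2}$ is an isomorphism for
every $k\ge0$.
\end{Proposition}
\begin{proof}
Choose $\Lambda>0$ with
$-\langle L_du,u\rangle\ge\|u\|_{H^1}^2-\Lambda\|u\|^2$. Take an orthonormal
basis of $L^2$ lying in $C_c^\infty$, and let $\pi_N$ project onto its first
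$N$ elements. Compactness of $H^1\subset L^2$ gives
$\Lambda\|u-\pi_Nu\|^2\le\frac12\|u\|_{H^1}^2$ for large $N$. Then
$\Pi_d=\Lambda\pi_N$ satisfies \eqref{eq:coercive}, and $\Pi_d-L_d$ is
injective.

By Lax--Milgram, every element of $C^{k,\alpha}_{d-2}$ is $(\Pi_d-L_d)u$ for
some $u\in H^1$. This $u$ is locally $C^{k+2,\alpha}$, and $v:=L_du$ lies in
$C^{k,\alpha}_{d-2}$. By the open mapping theorem, it remains to show that
$u\in C^{k+2,\alpha}_d$.

\emph{Step 1: growth.} Kato's inequality gives
$(\hat\Delta_{\hf}+\frac d2+C\rho^{-2})|u|\ge-|v|$ weakly. Since
$\hat\Delta_{\hf}\rho^p=-\frac p2\rho^p+O(\rho^{p-2})$, the function
$b=\rho^d-\rho^{d-1}$ satisfies
\[
 (\hat\Delta_{\hf}+\tfrac d2+C\rho^{-2})b=-\tfrac12\rho^{d-1}+O(\rho^{d-2})
 \le-\rho^{d-2}\quad\text{on }\{\rho\ge R\}
\]
for large $R$. Take $B\ge\|v\|_{C^0_{d-2}}$ with $|u|\le Bb$ on $\{\rho=R\}$.
Let $w=(|u|-Bb)_+$ on $\{\rho\ge R\}$, extended by zero. Testing with
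$w\in H^1$ and using \eqref{eq:hardy} gives
$\|w\|_{H^1}^2\le C\|w\|^2\le CR^{-2}\|w\|_{H^1}^2$, with $C$ independent of
$R$. So $w=0$ if $R$ is large, and $u\in C^0_d$.

\emph{Step 2: derivatives.} For $t=-e^{-\sigma}\in[-1,0)$ put
\[
 \hg_t=|t|\Psi_\sigma^*\hg,\qquad u_t=|t|^{1-d}\Psi_\sigma^*u,\qquad
 v_t=|t|^{-d}\Psi_\sigma^*v .
\]
By \eqref{eq:lie},
$(\partial_t-\Delta_{\hg_t})u_t=\Rm_{\hg_t}*u_t-v_t$. Consider the fixed
annulus $\{R\le r\le8R\}$. There the metrics $\hg_t$ are uniformly equivalent
to $g_C$ and bounded in every $C^m$. By scaling, $u_t$ is bounded in $C^0$ and
$v_t$ is bounded in $C^{k,\alpha}$, uniformly for $t\in[-1,0)$. Thus
\eqref{eq:schauder} bounds $u_t$ in $C^{k+2,\alpha}(\{2R\le r\le4R\})$,
uniformly for $t\in[-\frac12,0)$. Scaling back, this is the
$C^{k+2,\alpha}_d$ bound for $u$ outside a compact set.
\end{proof}

Let $\mathcal T$ and $\mathcal Y$ be the ranges of $\Pi_0$ and $\Pi_1$.

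\subsection{The DeTurck gauge}

Let $V(g)^k=g^{ij}(\Gamma(g)^k_{ij}-\Gamma(\hg)^k_{ij})$. Below, $\exp$ is the
exponential map of a fixed metric on $\hM$ that equals $g_C$ outside a compact
set.

\begin{Proposition}\label{prop:gauge}
Let $k\ge0$, and let $g,Z$ be smooth with
$\eps=\|g-\hg\|_{C^{k+2}_0}+\|Z-\X\|_{C^{k+1}_{-1}}$ sufficiently small. Then
there are a diffeomorphism $\phi=\exp Y$ of $\hM$ and $W\in\mathcal Y$ such
that
\[
 \phi_*Z=\X-V(\phi_*g)+W,\qquad \|Y\|_{C^{k+2}_1}+|W|\le C_k\eps .
\]
For small $\eps$ they agree with the ones obtained for $k=0$.
\end{Proposition}
\begin{proof}
Let $\tau_g(\phi)$ be the tension field of $\phi:(\hM,g)\to(\hM,\hg)$. For a
diffeomorphism, $\tau_g(\phi)=-V(\phi_*g)\circ\phi$. With $W=-\Pi_1Y$, the
desired equation is therefore the vanishing of
\[
 \mathcal F(Y;g,Z)=(\dd\exp)_Y^{-1}\bigl[\tau_g(\phi)-\dd\phi(Z-\X)
 -(\Pi_1Y)\circ\phi\bigr]+(\dd\exp)_Y^{-1}\bigl[\X\circ\phi-\dd\phi(\X)\bigr].
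\]
We claim that $\mathcal F$ is a smooth map into $C^{k,\alpha}_{-1}$ for
$(Y,g-\hg,Z-\X)$ near zero in
$\mathscr D^k_1\times C^{k+1,\alpha}_0\times C^{k,\alpha}_{-1}$. Only fixed
smooth tensors are composed with $\phi$. Hence, on annuli rescaled to unit
size, the first term is a smooth function of the $2$-jet of $Y$, the $1$-jet
of $g$, and $Z-\X$, with bounds independent of the annulus; the part involving
$\Pi_1Y$ is supported in a fixed compact set. Far out, $\Psi_\sigma$ is a
homothety of $g_C$, so
$\Psi_{-\sigma}\circ\phi\circ\Psi_\sigma=\exp(\Psi_\sigma^*Y)$.
Differentiating in $\sigma$ shows that the second term equals $-\Lie_{\X}Y$
outside a compact set. By \eqref{eq:lie}, $Y\mapsto\Lie_{\X}Y$ is bounded from
$\mathscr D^k_1$ to $C^{k,\alpha}_{-1}$. This proves the claim.

We have $\mathcal F(0;\hg,\X)=0$, and the derivative in $Y$ at this point is
\[
 \hat\Delta Y+\Ric_{\hg}(Y)-\Pi_1Y-\Lie_{\X}Y=(L_1-\Pi_1)Y .
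\]
Proposition~\ref{prop:linear} and the implicit function theorem give $Y$, the
estimate, and local uniqueness, which implies the last assertion. Elliptic
regularity makes $\phi$ smooth. Since $Y$ is small in $C^1_1$, the map $\phi$
is a proper local diffeomorphism, hence a covering. It is homotopic to the
identity, so it has one sheet.
\end{proof}

\subsection{The analytic family}

Put $S(g,Z)=g-2\Ric_g-\Lie_Zg$, so that $S(g,\nabla f)=2\Phi(g,f)$. If
$g=\hg+h$ and $Z=\X-V(g)+W$, the Ricci--DeTurck formula and the shrinker
equation give
\begin{equation}\label{eq:deturck}
 \begin{gathered}
 S(g,Z)=L_0h+Q(h,W),\\
 Q(h,W)=(g^{ij}-\hg^{ij})\hnd_i\hnd_jh+\hnd h*\hnd h+\Rm_{\hg}*h*h-\Lie_Wg .
 \end{gathered}
\end{equation}
The contractions have coefficients rational in $g$. The unbounded field $\X$
does not occur in $Q$. Thus $Q$ is an analytic map from a neighborhood of zero
in $C^{k+2,\alpha}_0\times\mathcal Y$ to $C^{k,\alpha}_{-2}$, and its
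derivative in $h$ vanishes at the origin.

By Proposition~\ref{prop:linear} and the analytic implicit function theorem,
for small $\xi=(W,\zeta)\in\mathcal Y\times\mathcal T$ there is a unique small
$h_\xi\in\mathscr D^k_0$ with
\begin{equation}\label{eq:family}
 (\Pi_0-L_0)h_\xi=Q(h_\xi,W)+\zeta .
\end{equation}
It is smooth by elliptic regularity and analytic in $\xi$. By uniqueness, the
germ of $\xi\mapsto h_\xi$ does not depend on $k$. Define
\[
 g_\xi=\hg+h_\xi,\qquad Z_\xi=\X-V(g_\xi)+W,\qquad
 f_\xi=\Sc_{g_\xi}+|Z_\xi|^2_{g_\xi}+c_\xi,
\]
where the constant $c_\xi$ normalizes the pair. At $\xi=0$ we recover $\hg$,
$\X$, $\hf$ and $c_0=\hmu$.

For each $k$, the map $\xi\mapsto\Sc_{g_\xi}+|Z_\xi|^2_{g_\xi}\in C^k_2$
extends holomorphically to small complex $\xi$, with real part at least
$\rho^2/8-C$. Dominated convergence shows that $c_\xi$ is analytic near $0$,
and so are
\[
 e(\xi)=\W(g_\xi,f_\xi),\qquad
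 N(\xi)=\int\bigl(|\Phi(g_\xi,f_\xi)|^2+|P(g_\xi,f_\xi)-e(\xi)|^2\bigr)\,
 \dd V_{f_\xi}.
\]
Also $\|h_\xi\|_{C^k_0}+\|f_\xi-\hf\|_{C^k_2}\le C_k|\xi|$ near $0$.

The pairs are normalized, so $\int q\,\dd V_{f_\xi}=0$ for variations of
$\xi$, and we may replace $P-1$ by $P-e(\xi)$ in \eqref{eq:var}.
Cauchy--Schwarz gives $|\nabla e|\le CN^{1/2}$. By the \L ojasiewicz
inequality, there is $\theta\in(0,\frac12]$ with
\begin{equation}\label{eq:finiteLS}
 |e(\xi)-\hmu|^{1-\theta}\le CN(\xi)^{1/2}\quad\text{near }\xi=0 .
\end{equation}
\emph{We define $\vartheta_*$ to be the supremum of these $\theta$.} Then
\eqref{eq:finiteLS} holds for every $\theta\in(0,\vartheta_*)$.

\section{\texorpdfstring{\L ojasiewicz--Simon}{Lojasiewicz--Simon} inequality}
\label{sec:LS}

\subsection{Negligible sequences}

Fix positive numbers $\eta_i\to0$. We write $x_i\le\eta_i^{b-o(1)}$ if, for
each $b'<b$, we have $x_i\le\eta_i^{b'}$ for all large $i$. A sequence of
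tensors $u_i$ on $\hM$ is \emph{tame} if for every $m$ there is $d$ with
$\limsup_i\|u_i\|_{C^m_d}<\infty$. It is \emph{negligible} if it is tame and
$\|u_i\|\le\eta_i^{1-o(1)}$.

\begin{Lemma}\label{lem:negl}
Derivatives of negligible sequences, and their products with tame sequences,
are negligible. If $\|g_i-\hg\|_{C^0_0}+\|f_i-\hf\|_{C^0_2}\to0$, then a tame
sequence is negligible if and only if
$\|u_i\|_{L^2(\dd V_{f_i})}\le\eta_i^{1-o(1)}$.
\end{Lemma}
\begin{proof}
On $\{\rho^2\le12\log(1/\eta_i)\}$, any fixed power of $\rho$ is at most
$\eta_i^{-o(1)}$, and so are both ratios of the densities of $\hnu$ and
$\dd V_{f_i}$. Over the complement, the integral of a tame sequence against
either measure is $O(\eta_i^2)$. This proves the assertions about products and
measures.

By \eqref{eq:hardy},
$\|\hnd u\|^2=-\langle u,\hat\Delta_{\hf}u\rangle\le C\|u\|\,\|u\|_{H^2}$.
Applied to the derivatives of $u$, this gives
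$\|u\|_{H^m}^2\le C_m\|u\|_{H^{m-1}}\|u\|_{H^{m+1}}$, and therefore
$\|u\|_{H^1}\le C_m\|u\|^{1-1/m}\|u\|_{H^m}^{1/m}$. A tame sequence is
eventually bounded in each $H^m$, and $m$ is arbitrary.
\end{proof}

In particular, for tame data with metrics converging uniformly to $\hg$, a
negligible change of $(g,f,Z)$ changes $V(g)$, $\Sc_g$, $|Z|_g^2$, $\Phi$ and
$P$ negligibly.

\subsection{Proof of Theorem~\ref{thm:LS}}

\begin{proof}[Proof of \textup{(i)}]
Suppose that the assertion fails for some $\theta<\vartheta_*$. Then there are
triples $(g_i,f_i,Z_i)$ converging to $(\hg,\hf,\X)$ in each of the stated
norms, with
\[
 \|\Phi(g_i,f_i)\|_{L^2(\dd V_{f_i})}+\|\nabla f_i-Z_i\|_{L^2(\dd V_{f_i})}
 <\eta_i:=|\W(g_i,f_i)-\hmu|^{1-\theta}\longrightarrow0 .
\]
These quantities are invariant under diffeomorphisms. The vector fields $Y_i$
of Proposition~\ref{prop:gauge} tend to zero in every $C^k_1$, so pushing
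forward by $\exp Y_i$ preserves the convergence of $g_i$ in $C^k_0$ and of
$f_i$ in $C^k_2$. Dropping the index, we may thus assume that
\[
 g=\hg+h,\qquad Z=\X-V(g)+W,\qquad W\in\mathcal Y,\quad W\to0 .
\]
By Lemma~\ref{lem:negl}, $\Phi$ and $\nabla f-Z$ are negligible. Hence so is
$S=S(g,Z)=2\Phi+\Lie_{\nabla f-Z}\,g$.

\emph{Step 1: the metric.} Put $\xi=(W,\Pi_0h)\to0$ and $w=h-h_\xi$.
Subtracting \eqref{eq:family} from \eqref{eq:deturck} gives
\[
 (\Pi_0-L_0)w=Q(h,W)-Q(h_\xi,W)-S=a_2*\hnd^2w+a_1*\hnd w+a_0*w-S,
\]
where $a_2,\hnd a_2,a_1,a_0$ tend to zero uniformly. Pair this with $w$ in
$L^2$ and integrate the $a_2$ term by parts. The derivative of the weight
produces a term bounded by $o(1)\|\hnd w\|\,\|\rho w\|$. By \eqref{eq:hardy}
and \eqref{eq:coercive},
\[
 \tfrac12\|w\|_{H^1}^2\le o(1)\|w\|_{H^1}^2+\|S\|\,\|w\| .
\]
So $w$ is negligible, and so is $Z-Z_\xi=V(g_\xi)-V(g)$.

\emph{Step 2: the potential.} Let $P=P(g,f)$ and
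$\lambda=\int P\,\dd\hnu\to\hmu$. By \eqref{eq:P}, $\dd P$ is negligible. The
Bakry--\'Emery inequality shows that $P-\lambda$ is negligible. By
\eqref{eq:P} again, $f-f_\xi=u+b$, where $b=\lambda-c_\xi\to0$ and
\[
 u=(P-\lambda)+2\tr\Phi+(\Sc_g-\Sc_{g_\xi})
   +\bigl(|\nabla f|_g^2-|Z_\xi|_{g_\xi}^2\bigr)
\]
is negligible. Along the segment from $(g_\xi,f_\xi)$ to
$(g,f_\xi+u)=(g,f-b)$, the total mass changes from $1$ to $e^b$. Its
derivative is the integral of $\frac12\tr w-u$, which is negligible. Hence
$|b|\le\eta^{1-o(1)}$, and $f-f_\xi$ is negligible.

\emph{Step 3: the entropy.} It follows that $\Phi$ and $P-\lambda$ are
negligible at any sequence of points on the segments from $(g_\xi,f_\xi)$ to
$(g,f)$. At the first endpoint, $e(\xi)$ is the mean of $P(g_\xi,f_\xi)$,
which is the closest constant in $L^2(\dd V_{f_\xi})$. So
$N(\xi)\le\eta^{2-o(1)}$.

Both endpoints are normalized. Apply the mean value theorem and \eqref{eq:var}
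to $\W-(\lambda-1)\int\dd V_f$ along the segment. At some intermediate pair,
\[
 \W(g,f)-e(\xi)=\int\bigl(\langle\Phi,w\rangle+(P-\lambda)q\bigr),
 \qquad q=\tfrac12\tr w-(f-f_\xi),
\]
where all quantities and the measure belong to that pair. Each term is a
product of two negligible factors, so $|\W(g,f)-e(\xi)|\le\eta^{2-o(1)}$.
Choosing $\theta<\theta'<\vartheta_*$ and using \eqref{eq:finiteLS} for
$\theta'$, we obtain
\[
 \eta^{1/(1-\theta)}=|\W(g,f)-\hmu|\le\eta^{2-o(1)}+\eta^{1/(1-\theta')-o(1)}.
\]
This is impossible, since $1/(1-\theta)<1/(1-\theta')<2$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\vartheta$ be admissible. For small $\xi\ne0$, cut off $h_\xi$ and
$f_\xi-\hf$ between the radii $R=|\xi|^{-1/3}$ and $2R$, and normalize the
resulting pair. This changes $\W$ and $\int|\Phi|^2\dd V_f$ by
$O(e^{-R^2/8})$. The new pair differs from $(\hg,\hf)$ by $O(R^2|\xi|)=o(1)$
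in $C^{15}_{-2}\times C^4_1$. So \eqref{eq:adm} applies, and for every $p$,
\begin{equation}\label{eq:flat}
 |e(\xi)-\hmu|^{1-\vartheta}\le CN(\xi)^{1/2}+O(|\xi|^p).
\end{equation}
Suppose that \eqref{eq:finiteLS} fails for a rational
$\theta=a/b\in(0,\vartheta)$. Then $0$ is in the closure of the set where the
analytic function $(e-\hmu)^{2(b-a)}-N^b$ is positive. Curve selection gives
an analytic arc from $0$ along which $N^{1/2}<|e-\hmu|^{1-\theta}$ for $t>0$.
Along it, $|e-\hmu|$ is comparable to $t^l$ for some $l\ge1$. Then
\eqref{eq:flat} gives $t^{l(1-\vartheta)}\le Ct^{l(1-\theta)}+O(t^p)$ for all
$p$, which is false for small $t$. Hence $\vartheta\le\vartheta_*$.
\end{proof}

\section{Strong uniqueness of AC tangent flows}\label{sec:flow}

\subsection{The modified flow}\label{sec:setup}

Write $\Phi_s=\Phi(g_s,f_s)$. The Ricci flow and the conjugate heat equation
give
\begin{equation}\label{eq:evol}
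 \partial_sg_s=2\Phi_s,\qquad \partial_sf_s=\tr\Phi_s .
\end{equation}
So the probability measure $\nu=\dd V_{f_s}$ does not depend on $s$. Put
$\D(s)=\|\Phi_s\|_{L^2(\nu)}$ and $E(s)=\hmu-\W(g_s,f_s)$. By \eqref{eq:var},
$E'=-2\D^2$.

Constants in this section may depend on the flow. We use the following known
facts.
\begin{enumerate}
\item[(a)] $\Sc_{g_s}\ge-C$ by the maximum principle, and $f_s\ge-C$ by the
heat-kernel upper bound of \cite{Zha12}. The flow $g(t)$ is uniformly
noncollapsed at scales at most one \cite[Section~4]{Per02}.
\item[(b)] $P(g_s,f_s)\le0$ \cite[Section~9]{Per02}, \cite{Ni06}.
\item[(c)] $\int u^2\dd\nu-(\int u\,\dd\nu)^2\le2\int|\nabla u|_{g_s}^2\dd\nu$
for smooth functions $u$ on $M$ \cite{HN14}.
\item[(d)] There are $s_i\to\infty$ and embeddings $\iota_i$ of an exhaustion
of $\hM$ into $M$ such that
$\iota_i^*(g_{s_i+\sigma},f_{s_i+\sigma})\to(\hg,\hf)$ in
$C^\infty_{\mathrm{loc}}$, uniformly for bounded $\sigma\ge0$.
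\end{enumerate}
The kernel estimates in (a)--(c) are proved for regular base points. They pass
to $z$, whose kernel is a smooth limit of such kernels at negative times.
Statement (d) is the hypothesis of Theorem~\ref{thm:main}. Indeed, convergence
to a smooth tangent flow includes smooth local convergence of the metrics,
time vector fields and kernels \cite[Section~5]{FLa}. The modified flow
follows the integral curves of $\partial_t-\nabla f$, which then converge too,
and the modified flow of the model is stationary.

Fix a large $R$. The complement of $\iota_i(\Omega_R)$ has mass
$1-\hnu(\Omega_R)+o(1)$. On it, $P\le0$ by (b), while
$\Sc+|\nabla f|^2+f-n\ge-C$ by (a). Both functions have integral $\W$ over
$M$. Letting $i\to\infty$ and then $R\to\infty$ shows that $E(s_i)\to0$. Thus
$E$ decreases to $0$.

\begin{Definition}
Let $1/\delta$ be a large integer. A \emph{$\delta$-chart} on an interval $I$
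is an embedding $\iota:\Omega_{1/\delta}\to M$ such that
$[\iota^*g_s-\hg]_{1/\delta}+[\iota^*f_s-\hf]_{1/\delta}\le\delta$ on
$\Omega_{1/\delta}$ for all $s\in I$.
\end{Definition}

We fix $\hat p\in\hM$ and a large radius $A$, depending only on the shrinker,
with $\hnu(\Omega_A)>\frac34$. We always take $\delta$ small in terms of $A$.
In particular, $\nu(\iota(\Omega_A))>\frac12$.

\subsection{Curvature and potential estimates}

In this subsection $\iota$ is a $\delta$-chart on $[s_0,s]$, with
$s\ge s_0+1$. The constants do not depend on $\delta$, $\iota$, $s_0$ or $s$.
Put $d=d_{g_s}(\iota(\hat p),\cdot)$.

\begin{Lemma}\label{lem:curv}
There is $\kappa>0$ such that, on
$\mathcal B_s=\{d\le\kappa e^{(s-s_0)/2}\}$,
\[
 |\nabla^j\Rm_{g_s}|\le C_j(1+d)^{-2-j}\qquad(j\ge0).
\]
For $x\in\mathcal B_s$, the Ricci flow $e^s\varphi_{t_s}^*g(e^{-s}t)$ has
$|\nabla^j\Rm|\le C_j$ on $B_{g_s}(x,\kappa)\times[-1,-1+\kappa]$.
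\end{Lemma}
\begin{proof}
We work in the original flow, with the charts
$\Theta_\sigma=\varphi_{t_\sigma}\circ\iota$ for $\sigma\in[s_0,s]$. Since the
shrinker is AC, pseudolocality applies at $\Theta_\sigma(y)$ and time
$t_\sigma$, for $y\in\Omega_{3A}$, at a scale that is a fixed multiple of
$\rho(y)e^{-\sigma/2}$. The multiple depends only on the shrinker. If $A$ is
large, there is thus $\ell\in(0,1)$ such that $|\Rm|\le Ce^\sigma$ on
\begin{equation}\label{eq:pseudo}
 \Theta_\sigma(\Omega_{3A})\times[t_\sigma,t_{\sigma+2\ell}]
 \quad\text{and on}\quad
 \Theta_\sigma(\Omega_{3A}\setminus\Omega_{A/4})\times[t_\sigma,0).
\end{equation}
On both sets $g(t)$ is uniformly equivalent to $g(t_\sigma)$.

Seen in the charts $\Theta_\sigma$, a fixed point of $M$ moves with velocity
$\iota^*(\nabla f_\sigma)$, which is close to $\X$. Its backward motion
therefore preserves $\Omega_{A/2}$ and $\Omega_A$. In particular,
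$\Theta_s(\hat p)\in\Theta_{s_0+1}(\Omega_{A/2})$. A curve from this point
that leaves $\Theta_{s_0+1}(\Omega_A)$ crosses
$\Theta_{s_0+1}(\Omega_A\setminus\Omega_{A/2})$. By \eqref{eq:pseudo}, its
$g(t_s)$-length is at least $C^{-1}e^{-s_0/2}$. Hence
$\varphi_{t_s}(\mathcal B_s)\subset\Theta_{s_0+1}(\Omega_A)$ for small
$\kappa$.

Given $x\in\Theta_{s_0+1}(\Omega_A)$, let $\sigma\in[s_0+1,s]$ be the last
time at which $x=\Theta_\sigma(y)$ with $y\in\Omega_A$. Either $\sigma=s$ or
$\rho(y)=A$. We also have $x=\Theta_{\sigma-\ell}(y')$ with $y'\in\Omega_A$,
and $\rho(y')\ge A/2$ in the second case. Apply \eqref{eq:pseudo} at
$\sigma-\ell$, followed by Shi's estimates. In both cases,
\[
 |\nabla^j\Rm|\le C_je^{(2+j)\sigma/2}\quad\text{on }
 B_{g(t_s)}(x,C^{-1}e^{-\sigma/2})\times[t_s,t_{s+\ell}].
\]
The lemma follows by rescaling, once we know that
$d_{g(t_s)}(x,\Theta_s(\hat p))\le Ce^{-\sigma/2}$. This is clear if
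$\sigma=s$. Otherwise, join $x$ to $\Theta_s(y)$ by the curve
$\sigma'\mapsto\Theta_{\sigma'}(y)$, $\sigma\le\sigma'\le s$. Its speed is at
most $Ce^{-\sigma'/2}$ for $g(t_{\sigma'})$, and hence also for $g(t_s)$ by
\eqref{eq:pseudo}. So its length is at most $Ce^{-\sigma/2}$. Finally,
$\Theta_s(y)$ is within $Ce^{-s/2}$ of $\Theta_s(\hat p)$.
\end{proof}

\begin{Lemma}\label{lem:defect}
For $m\ge0$ and $0<a<1$, we have
$|\nabla^m\Phi_s|\le C_{m,a}e^{f_s/2}\D(s)^a$ on $\mathcal B_s$.
\end{Lemma}
\begin{proof}
Write $f=f_s$, and fix $x_0\in\mathcal B_s$. We first show that, for $j\ge1$
and $\eps>0$,
\begin{equation}\label{eq:rough}
 |\nabla^jf|\le C_{j,\eps}e^{\eps f}\quad\text{on }B_{g_s}(x_0,\kappa/2).
\end{equation}
Let $K$ be the conjugate heat kernel of the rescaled flow in
Lemma~\ref{lem:curv}, so that $K(\cdot,-1)=(4\pi)^{-n/2}e^{-f}$. By that lemma
and (a), near each point $x$ of the ball there are coordinates of definite
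size in which $K$ is a bounded solution of a uniformly parabolic equation in
the variable $-t$, with uniformly smooth coefficients. So all derivatives of
$K$ are bounded on a smaller cylinder containing $(x,-1)$.

Put $K_0=K(x,-1)$. For small $r$, the Harnack inequality gives $K\le CK_0$ on
$B(x,r)\times[-1+r^2,-1+2r^2]$. On this set, the Taylor polynomial of $K$ at
$(x,-1)$ of degree $N-1$ is therefore bounded by $C(K_0+r^N)$. After parabolic
rescaling, equivalence of norms on polynomials gives
$r^j|\nabla^jK|(x,-1)\le C(K_0+r^N)$ for $j<N$. Taking $r=C^{-1}K_0^{1/N}$, we
get $|\nabla^jK|\le CK_0^{1-j/N}$, and hence $|\nabla^jf|\le CK_0^{-j/N}$.
Large $N$ gives \eqref{eq:rough}.

By \eqref{eq:rough}, $e^{-\eps f}$ is Lipschitz. So $f$ has bounded
oscillation on the ball $B(x_0,r_0)$, where $r_0=C^{-1}e^{-\eps f(x_0)}$. On
this ball every derivative of $\Phi_s$ is $O(r_0^{-1})$, and the unweighted
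$L^2$ norm of $\Phi_s$ is at most $C\omega$, where
$\omega=e^{f(x_0)/2}\D(s)$. For $r\le r_0$ and $N>m$, interpolation gives
\[
 r^m|\nabla^m\Phi_s|(x_0)\le C\bigl(r^{-n/2}\omega+r^Nr_0^{-1}\bigr).
\]
If $0<\omega\le1$, take $r=r_0\omega^{1/N}$ with $N$ large. If $\omega>1$, use
the bound $O(r_0^{-1})$. In all cases
$|\nabla^m\Phi_s|(x_0)\le Cr_0^{-m-n}\omega^a$. Now choose $\eps$ with
$\eps(m+n)+a/2\le1/2$, and use $f\ge-C$.
\end{proof}

Let $\psi$ be any embedding of a part of $\hM$ into $M$. At a point $y$ where
$\psi(y)\in\mathcal B_s$ and
$[\psi^*g_s-\hg]_m+[\psi^*f_s-\hf]_m\le\frac12$, the derivatives of order at
most $m$ for $\hg$ are controlled by those for $\psi^*g_s$. So
\eqref{eq:evol} and Lemma~\ref{lem:defect} give, at $y$,
\begin{equation}\label{eq:velocity}
 [\partial_s\psi^*g_s]_m+[\partial_s\psi^*f_s]_m\le C_{m,a}e^{\hf/2}\D(s)^a .
\end{equation}

\subsection{The pointed inequality}

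\begin{Proposition}\label{prop:pointed}
For $\theta\in(0,\vartheta_*)$ there are $\delta_\theta>0$ and $C$ such that,
if $s\ge s_0+1$ and there is a $\delta$-chart $\iota$ on $[s_0,s]$ with
$\delta\le\delta_\theta$, then
\[
 E(s)^{1-\theta}\le C\eta,\qquad \eta:=\D(s)+e^{s_0-s}.
\]
\end{Proposition}
\begin{proof}
Fix $\theta<\theta'<\vartheta_*$ and a small $\eps>0$ with
$(1-3\eps)/(1-\theta')\ge1/(1-\theta)$. Let $k,\eps_0$ be given by
Theorem~\ref{thm:LS} for $\theta'$. Since $E$ is bounded, we may assume that
$\eta$ is small. Define radii $R_0<R_1$ by
\[
 R_0^2=8(1-2\eps)\log(1/\eta),\qquad R_1^2=8(1-\eps)\log(1/\eta).
\]

\emph{Step 1: a global chart.} With a fixed cutoff, form a vector field $X'$
on $M$ that equals $\iota_*\X$ on $\iota(\Omega_A)$ and $\nabla f_s$ outside
$\iota(\Omega_{2A})$. Let $\Psi'_\sigma$ be its flow. The embeddings
\[
 \Psi'_\sigma\circ\iota\circ\Psi_{-\sigma}:\Psi_\sigma(\Omega_A)\to M,
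 \qquad\sigma\ge0,
\]
extend one another, and their domains exhaust $\hM$. They define an embedding
$\Xi:\hM\to M$ with $\Xi^*X'=\X$. Put $(G,F)=\Xi^*(g_s,f_s)$ and
$Z=\nabla^GF$. As $\delta\to0$, we have $\iota^*X'\to\X$, hence
$\iota^{-1}\Xi\to\mathrm{Id}$ and $(G,F)\to(\hg,\hf)$ in
$C^\infty_{\mathrm{loc}}$. For small $\delta$ it follows that $Z=\X$ outside
$\Omega_{3A}$. Thus $\|Z-\X\|_{C^k_{-1}}\to0$, and outside $\Omega_{3A}$,
\begin{equation}\label{eq:exterior}
 \dd(F-\hf)=(G-\hg)(\X,\cdot),\qquad
 \Lie_{\X}G-G=-2T,\quad T:=\Ric_G+\Phi(G,F).
\end{equation}

\emph{Step 2: closeness on $\Omega_{R_1}$.} We claim that
\begin{equation}\label{eq:close}
 \|G-\hg\|_{C^k_0(\Omega_{R_1})}+\|F-\hf\|_{C^k_2(\Omega_{R_1})}\to0
 \quad\text{as }\delta\to0,
\end{equation}
uniformly in small $\eta$. Let $R\le R_1$ be maximal with $|G-\hg|\le\eps$ on
$\Omega_R$. Integrating the first equation in \eqref{eq:exterior} along $\X$
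gives $|F-\hf|\le\eps\rho^2/4+C$ on $\Omega_R$. There $1+d\circ\Xi$ is
comparable to $\rho$. The upper bound follows from radial paths, and the lower
bound holds because any curve from $\iota(\hat p)$ to $\Xi(y)$ must first
cross the levels of $\rho$ below $\rho(y)$. Since
$R_1^2\le8(s-s_0)$ and $s-s_0$ is large, $\Xi(\Omega_R)\subset\mathcal B_s$.

Lemma~\ref{lem:defect} with $a=1-\eps^2/2$ now gives, on $\Omega_R$,
\[
 |\nabla_G^j\Phi(G,F)|\le C_je^{(1+\eps)R_1^2/8}\eta^a
 =C_j\eta^{\eps^2/2}\le C_j'\rho^{-2-j}.
\]
Together with Lemma~\ref{lem:curv}, this yields
$|\nabla_G^jT|\le C_j\rho^{-2-j}$.

For $t=-e^{-\sigma}$ put $G_t=|t|\Psi_\sigma^*G$. By \eqref{eq:exterior},
$\partial_tG_t=-2\Psi_\sigma^*T$. Let $\rho(y)=A_1\ge4A$. As long as
$\Psi_\sigma y\in\Omega_R$, scaling gives
\[
 |\nabla_{G_t}^j\partial_tG_t|_{G_t}(y)\le C_jA_1^{-2-j}.
\]
The time interval has length at most one. Integrating first the metric, and
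then the Christoffel symbols and their derivatives inductively, we get
$A_1^j|\nabla_G^j(G_t-G)|(y)\le C_jA_1^{-2}$, with $C_j$ independent of $A_1$
and $\delta$. The same bound holds for $\hg_t-\hg$. For fixed $A_1$, we have
$G\to\hg$ smoothly on $\Omega_{2A_1}$ as $\delta\to0$. Comparing $G_t$ with
$\hg_t$ at $y$ and scaling back, we obtain
\[
 \|G-\hg\|_{C^k_0(\Omega_R)}\le CA_1^{-2}+o(1)\quad\text{as }\delta\to0 .
\]
Choose $A_1$ large and then $\delta$ small. The right side is then less than
$\eps$, so $R=R_1$. Since $A_1$ is arbitrary, \eqref{eq:close} follows for
$G$. It follows for $F$ from \eqref{eq:exterior}.

\emph{Step 3: cutoff.} Let $\chi$ equal one on $\Omega_{R_0}$ and zero outside
$\Omega_{R_1}$, with $\|\chi\|_{C^k_0}\le C(k,\eps)$. Set
\[
 g'=\hg+\chi(G-\hg),\qquad f'=\hf+\chi(F-\hf)+b,
\]
where $b$ normalizes the pair. We may assume $k\ge2$. Both $f'-b$ on $\hM$ and
$F$ on $\Omega_{R_1}$ are at least $(1-\eps)\rho^2/4-C$. For the corresponding
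measures, a polynomially bounded function therefore has integral
$O(\eta^{2-6\eps})$ over $\{\rho\ge R_0-1\}$.

Apply (c) to a function with bounded gradient that equals one on
$\Xi(\Omega_{R_0-1})$ and zero outside $\Xi(\Omega_{R_0})$. The first set has
mass at least $\frac12$, so
\[
 \nu\bigl(M\setminus\Xi(\Omega_{R_0})\bigr)\le C\eta^{2-6\eps}.
\]
Hence $|b|\le C\eta^{2-6\eps}$. On $\Omega_{R_0}$ we have $(g',f'-b)=(G,F)$
and $\nabla^{g'}f'=Z$. Outside $\Xi(\Omega_{R_0})$, the integrand of
$\W(g_s,f_s)$ is bounded below by (a). Consequently,
\begin{gather*}
 \W(g_s,f_s)\ge\W(g',f')-C\eta^{2-6\eps},\\
 \|\Phi(g',f')\|_{L^2(\dd V_{f'})}+\|\nabla^{g'}f'-Z\|_{L^2(\dd V_{f'})}
 \le C\eta^{1-3\eps}.
\end{gather*}
By \eqref{eq:close}, Theorem~\ref{thm:LS} applies to $(g',f',Z)$ when $\delta$
and $\eta$ are small. It gives
\[
 0\le E(s)\le C\eta^{(1-3\eps)/(1-\theta')}+C\eta^{2-6\eps}
 \le C\eta^{1/(1-\theta)}.\qedhere
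\]
\end{proof}

\subsection{Finite length}

\begin{Proposition}\label{prop:length}
For each small $\delta$ and all large $i$, the map $\iota_i$ is a
$\delta$-chart on $[s_i,\infty)$. For every
$0<\gamma<\vartheta_*/(1-2\vartheta_*)$ there is $a\in(0,1)$ such that
$\int_s^\infty\D^a\le s^{-\gamma}$ for all large $s$.
\end{Proposition}
\begin{proof}
Choose $\theta<\vartheta_*$ and $a<1$ such that
$\beta=1-(2-a)(1-\theta)$ satisfies $\beta/(1-2\theta)>\gamma$. This is
possible because $\beta\to\theta$ as $a\to1$. It suffices to treat
$\delta\le\delta_\theta$.

Suppose that $\iota_i$ is a $\delta$-chart on $[s_i,s']$. Put
$\eta=\D+e^{s_i-s}$ and $H=E+e^{2(s_i-s)}$. On $[s_i+1,s']$, the identity
$E'=-2\D^2$ and Proposition~\ref{prop:pointed} give $-H'\ge\eta^2$ and
$H^{1-\theta}\le C\eta$. Therefore
\begin{equation}\label{eq:ode}
 \D^a\le\eta^a\le-C(H^\beta)',\qquad (H^{2\theta-1})'\ge C^{-1}.
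\end{equation}
There is $T=T(\delta)\ge1$ such that
$\iota_i(\Omega_{1/\delta})\subset\mathcal B_s$ for $s_i+T\le s\le s'$. By
\eqref{eq:velocity} and \eqref{eq:ode}, the change of $\iota_i^*(g_s,f_s)$
after time $s_i+T$, measured by $[\,\cdot\,]_{1/\delta}$ on
$\Omega_{1/\delta}$, is at most
\[
 C_\delta\bigl(E(s_i)+e^{-2T}\bigr)^\beta .
\]
Enlarge $T$ and then take $i$ large, so that this is less than $\delta/2$. By
(d), we may also assume that the error on $[s_i,s_i+T]$ is less than
$\delta/4$. The error then stays below $3\delta/4$ as long as $\iota_i$ is a
$\delta$-chart. By continuity, it is a $\delta$-chart for all $s\ge s_i$.

Now \eqref{eq:ode} holds on $[s_i+1,\infty)$. For large $s$ it gives
$H(s)\le Cs^{-1/(1-2\theta)}$ and
$\int_s^\infty\D^a\le CH(s)^\beta\le s^{-\gamma}$.
\end{proof}

\subsection{Convergence in a fixed gauge}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
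\emph{Step 1: the embedding.} Fix $m$ and $R$. For large $i$,
Proposition~\ref{prop:length} and \eqref{eq:velocity} show that $(g_s,f_s)$
converges in $C^m$ on $\iota_i(\Omega_R)$ as $s\to\infty$. The limit
$(g_\infty,f_\infty)$ is a pointwise limit on $M$, so it does not depend on
$i$. By the same proposition, $\iota_i^*(g_\infty,f_\infty)\to(\hg,\hf)$ in
$C^m(\Omega_R)$.

The sets $\iota_i(\Omega_A)$ have $\nu$-mass greater than $\frac12$, so any
two of them meet. For $R\ge A$ and large $i\le l$, the set
$\iota_l(\Omega_R)$ is thus within $g_{s_l}$-distance $CR$ of
$\iota_i(\Omega_A)$. It therefore lies in $\iota_i(\Omega_{C'R})$. Fix such an
$i$. The maps $\iota_i^{-1}\iota_l$ are isometries from $\iota_l^*g_\infty$ to
$\iota_i^*g_\infty$, so they are bounded in $C^{m+1}(\Omega_R)$.

By Arzel\`a--Ascoli and a diagonal argument, a subsequence of the $\iota_l$
converges in $C^\infty_{\mathrm{loc}}$ to a map $\psi:\hM\to M$ with
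$\psi^*(g_\infty,f_\infty)=(\hg,\hf)$. It is a local diffeomorphism and a
$C^1_{\mathrm{loc}}$ limit of embeddings, hence injective. By construction,
$\psi^*(g_s,f_s)\to(\hg,\hf)$ in $C^\infty_{\mathrm{loc}}$. The measure
$\psi^*\nu$ does not depend on $s$, so it equals $\hnu$.

\emph{Step 2: the rate.} Choose
$\gamma<\gamma_1<\vartheta_*/(1-2\vartheta_*)$, and let $a$ be given by
Proposition~\ref{prop:length} for $\gamma_1$. Fix one $\delta$-chart $\iota$
on an interval $[s_0,\infty)$, with its balls $\mathcal B_s$. Put
$U_j=\{\hf\le c\log j\}$ and
\[
 u(s)=[\psi^*g_s-\hg]_m+[\psi^*f_s-\hf]_m .
\]
Let $s_*\ge j$ be minimal such that $u(s)\le\frac12$ on $U_j$ for all
$s\ge s_*$. It is finite by Step~1.

The sets $\psi(\Omega_A)$ and $\iota(\Omega_A)$ meet, again because of their
mass. So for $s\ge s_*$, the set $\psi(U_j)$ is within $g_s$-distance
$C\sqrt{\log j}$ of $\iota(\hat p)$. If $j$ is large, it lies in
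$\mathcal B_s$. Integrating \eqref{eq:velocity} from $s$ to $\infty$ gives
\[
 u(s)\le Ce^{\hf/2}s^{-\gamma_1}\le Cj^{c/2-\gamma_1}
 \quad\text{on }U_j,\qquad s\ge s_*,
\]
with $C$ independent of $j$. For large $j$ the right side is less than
$\frac12$, so $s_*=j$ by continuity. Finally,
$Cs^{-\gamma_1}\le(1+s)^{-\gamma}$ for large $s$, which proves
\eqref{eq:rate}. The statement about admissible exponents follows from
Theorem~\ref{thm:LS}(ii).
\end{proof}

\end{document}
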